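\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\IR{\mathbb R}
\def\FC{\mathcal F}
\def\cL{\mathcal L}
\def\om{\omega}
\def\bom{\bar\omega}

\begin{document}

\begin{center}
{\bf\Large A Feynman-Kac-type formula\\[8pt] for the wave equation in all dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We represent the solution of the wave equation with a potential, in any spatial dimension $d$, as an expectation over a particle that moves at unit speed and turns at Poisson times. For $d=3$ this is the formula of Dalang, Mueller and Tribe, whose method is confined to $d\le 3$. For $d\ge4$ we need $(d-3)/2$ derivatives of the potential along light rays. This is optimal in the Besov scale, endpoint included. A second formula needs no regularity in time. Its construction also represents all moments of the hyperbolic Anderson model, in every dimension, under Dalang's condition.
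\end{abstract}

\section{Introduction}

This paper extends the Feynman-Kac-type formula of Dalang, Mueller and Tribe \cite[Theorem 3.2]{DMT} to the wave equation
\[
\Box u:=\frac{\partial^2u}{\partial t^2}-\Delta u=V(t,x)u,\qquad x\in\IR^d,
\]
in every dimension. Their formula requires the fundamental solution to be a measure, which for this equation means $d\le3$. We remove this restriction, and we determine how much regularity of $V$ is needed to do so.

The idea is easiest to see by comparing dimensions three and five. Write the equation as $u=w+G(Vu)$, where $w$ is the free solution and $G$ is the retarded inverse of $\Box$. For a unit vector $\om$, let $D_\om=\partial_t-\om\cdot\nabla$, with inverse $I_\om h(t,x)=\int_0^\infty h(t-r,x+r\om)\,dr$. Let $d\om$ be the uniform probability on the unit sphere. When $d=3$, Kirchhoff's formula says that $G=\int d\om\,I_\om^2$. Iterating it gives the formula of \cite{DMT}:
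\begin{equation}\label{dmt}
u(t,x)=e^tE_x\Big[w(Z_{N(t)})\prod_{i=1}^{N(t)}(\tau_i-\tau_{i-1})V(Z_i)\Big],\qquad Z_i=(t-\tau_i,X_{\tau_i}).
\end{equation}
Here $N$ is a Poisson process with jump times $\tau_i$, and $X$ moves at unit speed and picks a uniform new direction at each $\tau_i$.

When $d=5$, the operator $G$ contains one derivative, so direct iteration puts up to $m$ derivatives on $V$ in the $m$-th term. However, this derivative can be taken along any light ray we like. We shall see that for \emph{every} unit vector $\nu$,
\[
G=\int Q(\nu,d\om)\,I_\om^3D_\nu,\qquad Q(\nu,d\om)=c\,|\om-\nu|^{-2}d\om .
\]
Each term of the iteration is thus an average over $\nu$ of functions $I_\nu^3g$. When we multiply one of these by $V$ and apply $G$ again, we differentiate along the same $\nu$:
\[
D_\nu(VI_\nu^3g)(t,x)=\int_0^\infty\Big(rV(t,x)+\frac{r^2}2D_\nu V(t,x)\Big)g(t-r,x+r\nu)\,dr .
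\]
No derivative reaches $g$, so derivatives do not accumulate. We obtain a formula like (\ref{dmt}), in which the particle turns according to $Q$ and a flight of length $r$ between two turns has weight $rV+\frac12r^2D_\nu V$. In general the order of the derivative is
\[
k=\frac{d-3}2,
\]
which is fractional in even dimensions.

Section \ref{series} carries out this iteration, with an explicit correction for the initial surface. Section \ref{prob} contains the main formula, Theorem \ref{main}. It applies to all $V$ in the Besov space $B^k_{\infty,1}$, and to all $V\in W^{k,\infty}$ if $d\ge3$ is odd. Theorem \ref{sharp} shows that for $d\ge4$ the solution can be locally unbounded even if $V\in B^k_{\infty,\theta}$ for every $\theta>1$. Section \ref{rough} gives a second, less explicit formula, which needs the same regularity in space and none in time. Section \ref{moments} uses that construction to extend the moment formula \cite[Theorem 5.1]{DMT} to all dimensions.

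We close with the related literature. Poisson representations for hyperbolic equations go back to Kac \cite{Kac}. The method of \cite{DMT} has been developed for nonlinear equations \cite{BM,HT,CP} and for Stratonovich noise \cite{Balan}. As far as we know, these developments all need a fundamental solution that is a measure. Jump processes in momentum space \cite{MC} work in any dimension, for potentials that are Fourier transforms of finite measures. For white-in-time noise, Conus and Dalang \cite{CD} constructed the solution in all dimensions and expressed moments as Fourier integrals; see also \cite{BS}. What Section \ref{moments} adds is an absolutely convergent expectation over particles in physical space. Random flights in $\IR^d$ with uniform turns and no potential are studied in \cite{DO}.

The exponent $(d-3)/2$ is familiar from dispersive estimates for time-independent potentials \cite{GV,EG,CV}. The papers \cite{EG,CV} also integrate by parts at the vertices of the Born series, in dimensions up to seven. The integral identity behind Lemma \ref{factor} is a form of the equation satisfied by Lieb's conformal extremals \cite{Lieb}. Section \ref{rough} uses the decomposition of Seeger, Sogge and Stein \cite{SSS}, which is a standard tool for rough wave equations (see \cite{HR}).

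\section{Series representation along light rays}\label{series}

Fix $T>0$ and write $p=(t,x)$. Constants $C$ may depend on $d$, $T$ and the data. Let $S(r)$ be the distribution on $\IR^d$ with $\FC S(r)(\xi)=\sin(r|\xi|)/|\xi|$, where $\FC h(\xi)=\int e^{-i\xi\cdot y}h(y)\,dy$. On $[0,T]\times\IR^d$ we consider the equation
\begin{equation}\label{eq}
u=w+G(Vu),\qquad Gh(t)=\int_0^tS(r)*h(t-r)\,dr .
\end{equation}
Since $S(r)$ is supported in the ball $B_r$, we have $\|S(r)*h\|_{L^2(B_R)}\le r\|h\|_{L^2(B_{R+r})}$. Suppose that $w$ is bounded and $\int_0^T\|V(t)\|_\infty dt<\infty$. Then Picard iteration and Gronwall's lemma on backward cones give a solution with $\sup_t\|u(t)\|_{L^2(B_R)}<\infty$ for all $R$, unique up to null sets. We call it \emph{the} solution. Identities involving $G$ are meant almost everywhere.

Let $Y_a(r)=r_+^{a-1}/\Gamma(a)$ for $a>0$, and let $Y_a=Y_{a+1}'$, as a distribution, for $a\le0$. Then $Y_0=\delta_0$, $Y_a*Y_b=Y_{a+b}$ and $rY_a=aY_{a+1}$. For a unit vector $\om$, put $\bom=(1,-\om)$ and
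\[
I^a_\om h(p)=\int Y_a(r)\,h(p-r\bom)\,dr,\qquad D_\om^a=I_\om^{-a}.
\]
These operators act on functions on $(-\infty,T]\times\IR^d$ that vanish for $t<-1$. When we work on a single line parallel to $\bom$, we parametrize it by $t$ and drop the subscript $\om$.

For $d\ge4$, we say that $h\in\cL$ if there is a bounded Borel function $h^{(k)}(p,\om)$, vanishing for $t<-1$, such that $h=I^k_\om h^{(k)}(\cdot,\om)$ everywhere, for every $\om$. In words, $h$ has a bounded derivative of order $k$ along light rays. For $0\le a\le k$ we use the version $D^a_\om h=I_\om^{k-a}h^{(k)}(\cdot,\om)$.

\medskip\noindent{\bf Assumption A.} The functions $V$ and $w$ are bounded and Borel. If $d\ge4$, they are restrictions to $[0,T]\times\IR^d$ of functions in $\cL$, again denoted $V$ and $w$.
\medskip

\begin{example}\label{ex}
Let $d\ge4$. The following functions on $\IR^{1+d}$ belong to $\cL$ after a smooth cutoff in negative time.
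\begin{itemize}
\item[(a)] For odd $d$, every function in $W^{k,\infty}$.
\item[(b)] For every $d$, every $h\in B^k_{\infty,1}$, and hence every function in a H\"older space $C^s$ with $s>k$. For odd $d$ this follows from (a). For even $d$, the function $g=D_\om^{k-1/2}h$ lies in $B^{1/2}_{\infty,1}$, so that $\int_0^\infty s^{-3/2}\|g-g(\cdot-s\bom)\|_\infty ds\le C$. Its half derivative is then given by Marchaud's formula
\begin{equation}\label{marchaud}
D^{1/2}g(t)=\frac1{2\sqrt\pi}\int_0^\infty\frac{g(t)-g(t-s)}{s^{3/2}}\,ds .
\end{equation}
\end{itemize}
In case (b), $h^{(k)}$ is continuous in $p$.
\end{example}

Define a symmetric Markov kernel on the unit sphere by
\[
Q(\nu,d\om)=c_d\,|\om-\nu|^{3-d}\,d\om .
\]
The singularity is integrable because the sphere has dimension $d-1$. Our first lemma says that $G$ becomes a positive measure after $k$ integrations along any one light ray.

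\begin{lem}\label{factor}
For every $d\ge1$ and every unit vector $\nu$, as convolution operators,
\[
G\,I^k_\nu=\int Q(\nu,d\om)\,I_\om^{k+2}.
\]
\end{lem}

\begin{proof}
Both kernels are tempered distributions supported in the forward light cone. It is therefore enough to compare their Laplace transforms, that is, their actions on $e^{\lambda t+\eta\cdot x}$ for $\lambda>|\eta|$. We must show that
\begin{equation}\label{conf}
\int Q(\nu,d\om)\,(\lambda-\eta\cdot\om)^{-k-2}=\frac{(\lambda-\eta\cdot\nu)^{-k}}{\lambda^2-|\eta|^2}.
\end{equation}
Let $\langle\cdot,\cdot\rangle$ be the Minkowski product of signature $(+,-,\dots,-)$. The measure $dm=r^{d-2}dr\,d\om$ on the cone $\{m=r(1,\om):r>0\}$ is Lorentz invariant. Hence so is
\[
L(z,n)=\int e^{-\langle z,m\rangle}\langle n,m\rangle^{-k}\,dm,
\]
defined for $z$ inside the cone and $n$ on it. Take $z=(\lambda,\eta)$ and $n=(1,\nu)$. Since $\langle n,m\rangle=r|\om-\nu|^2/2$ and $d-2-k=k+1$, integration in $r$ shows that $L(z,n)$ is a constant multiple of the left side of (\ref{conf}).

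Put $\ell=(\lambda^2-|\eta|^2)^{1/2}$. A Lorentz boost takes $z$ to $(\ell,0)$, and it takes $n$ to $\ell^{-1}\langle z,n\rangle(1,\nu')$ for some unit vector $\nu'$. By homogeneity and rotation invariance,
\[
L(z,n)=c\,\ell^{-k-2}\big(\langle z,n\rangle/\ell\big)^{-k}=c\,\ell^{-2}\langle z,n\rangle^{-k}.
\]
So the two sides of (\ref{conf}) are proportional. They agree at $\eta=0$.
\end{proof}

Next we define the weight of a flight of length $r>0$ that leaves $p$ in direction $\om$. For $d\le2$ it is
\begin{equation}\label{beta}
A(p,\om,r)=\int Y_{-k}(s)\,Y_{k+2}(r-s)\,V(p-s\bom)\,ds .
\end{equation}
This is $r$ times the mean of $V$ over the flight under the Beta$(-k,k+2)$ law. For $d\ge3$, $Y_{-k}$ is no longer a function, and we give (\ref{beta}) a meaning by expanding its second factor at $s=0$:
\begin{equation}\label{A}
A(p,\om,r)=\sum_{0\le j\le k}\binom kjY_{k+2-j}(r)\,D_\om^{k-j}V(p)+\int_0^\infty\frac{R(r,s)}{\Gamma(-k)\,s^{k+1}}\,V(p-s\bom)\,ds,
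\end{equation}
where
\[
R(r,s)=Y_{k+2}(r-s)-\sum_{0\le j\le k}\frac{(-s)^j}{j!}Y_{k+2-j}(r).
\]
For odd $d\ge3$ we have $1/\Gamma(-k)=0$, and (\ref{A}) becomes
\[
A(p,\om,r)=\sum_{j=0}^k\binom kj\frac{r^{j+1}}{(j+1)!}\,D^j_\om V(p).
\]
For $d=4$ and $V\in B^{1/2}_{\infty,1}$, formula (\ref{marchaud}) gives
\[
A(p,\om,r)=rV(p)+\frac2{3\pi}\int_0^r\big(V(p)-V(p-s\bom)\big)\Big(\frac{r-s}s\Big)^{3/2}ds .
\]

\begin{lem}\label{leibniz}
Under Assumption A, $|A(p,\om,r)|\le Cr$ for $0<r\le t\le T$. If $g$ is Borel, vanishes for $t\le0$ and is bounded by an integrable function of $t$, then
\begin{equation}\label{leib}
D_\om^k\big(V\,I_\om^{k+2}g\big)(p)=\int_0^tA(p,\om,r)\,g(p-r\bom)\,dr .
\end{equation}
\end{lem}

\begin{proof}
For $k<0$, both claims follow from (\ref{beta}) and Fubini's theorem. For $k=0$ they are immediate. Let $k>0$. Only when $k$ is a half-integer is the integral in (\ref{A}) present. In that case $R(r,s)=r^{k+1}R(1,s/r)$ and $|R(1,s)|\le C\min(s^{k+1/2},s^{k-1/2})$. Thus $\int_0^\infty s^{-k-1}|R(r,s)|\,ds\le Cr$, and the bound on $A$ follows.

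We prove (\ref{leib}) on each line parallel to $\bom$. Put $h=I^{k+2}g$, and suppose first that $V$ and $g$ are smooth on the line. In the pairing $D^k(Vh)(t)=\int Y_{-k}(s)V(t-s)h(t-s)\,ds$, write
\[
h(t-s)=\sum_{0\le j\le k}\frac{(-s)^j}{j!}D^jh(t)+e(t,s).
\]
We have $\frac{(-s)^j}{j!}Y_{-k}=\binom kjY_{j-k}$, and $e(t,s)=O(s^{\lfloor k\rfloor+1})$. Therefore
\begin{equation}\label{leib2}
D^k(Vh)(t)=\sum_{0\le j\le k}\binom kjD^jh(t)\,D^{k-j}V(t)+\int_0^\infty\frac{e(t,s)}{\Gamma(-k)\,s^{k+1}}V(t-s)\,ds .
\end{equation}
In general, mollify $V$ and $g$ along the line. The functions $V$ and $D^{k-j}V$ converge in $L^1$, and $h$ converges in $C^{\lfloor k\rfloor+1}$. So (\ref{leib2}) persists in the sense of distributions. Substituting $D^jh(t)=\int Y_{k+2-j}(r)g(t-r)\,dr$ and $e(t,s)=\int_0^t R(r,s)g(t-r)\,dr$ gives (\ref{leib}).
\end{proof}

To start the iteration we would like to apply $D^k_\om$ to $1_{\{t>0\}}Vw$. For $k\ge1$, the jump at $t=0$ prevents this, so we first subtract a local correction $U$. For $d\le3$, set $U=0$. For $d\ge4$, write
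\[
k=q+\gamma,\qquad q\in\{0,1,2,\dots\},\quad\gamma\in\{\tfrac12,1\}.
\]
Define the formal Taylor coefficients of $u-w$ at $t=0$ by $u_0=u_1=0$ and
\begin{equation}\label{jets}
u_{l+2}=\Delta u_l+\sum_{j=0}^l\binom lj\,\partial_t^{l-j}V(0,\cdot)\,\big(\partial_t^jw(0,\cdot)+u_j\big),\qquad0\le l\le q .
\end{equation}
Choose $\rho\in C_0^\infty(\IR^d)$ with integral $1$ and vanishing moments of orders $1,\dots,q$, and set
\begin{equation}\label{U}
U(t,x)=\sum_{l=2}^{q+2}\frac{t^l}{l!}\int\rho(y)\,u_l(x+ty)\,dy .
\end{equation}
For $d=4,5$ this is the single term with $u_2=(Vw)(0,\cdot)$. In every dimension, $U=0$ if $V$ vanishes near $t=0$. Finally, put
\[
\Phi=1_{\{t>0\}}\big(V(w+U)-\Box U\big),\qquad\Psi(p,\om)=D^k_\om\Phi(p).
\]

\begin{lem}\label{initial}
Under Assumption A, $U$ is well defined and bounded, and $U=G(\Box U)$. Moreover, $\Psi$ is a Borel function that vanishes for $t\le0$ and satisfies $|\Psi|\le Ct^{-1/4}$ for $t>0$.
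\end{lem}

\begin{proof}
For $d\le3$ this is clear, since $k\le0$. Let $d\ge4$ and $\beta=k-\frac14$. We need two facts about $\cL$.

First, $\cL$ is an algebra. For $\gamma=1$ this is Leibniz's rule. For $\gamma=\frac12$, apply Leibniz's rule to $D^q$ and then use
\[
D^{1/2}(gh)=gD^{1/2}h+hD^{1/2}g-\frac1{2\sqrt\pi}\int_0^\infty\frac{(g-g(\cdot-s))(h-h(\cdot-s))}{s^{3/2}}\,ds .
\]
This identity follows from (\ref{marchaud}) for smooth functions. It extends by mollification to $g,h\in I^{1/2}L^\infty$, because these are $\frac12$-H\"older, which also makes the last term bounded.

Second, near $t=0$ the functions in $\cL$ belong to $C^\beta$ jointly in $(t,x)$. Indeed, they are uniformly $C^\beta$ along lines in $d+1$ independent directions $\bom$. After a cutoff in time, split the $j$-th Littlewood-Paley block into $d+1$ pieces, on each of which the frequency in one of these directions has size $2^j$. Each piece is $O(2^{-j\beta})$. Since $\beta$ is not an integer, this proves the claim.

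As $q<\beta<q+1$, the recursion (\ref{jets}) makes sense, and $u_l\in C^{\beta+2-l}$ by induction. Use (\ref{U}) for negative $t$ as well, multiplied by a smooth cutoff that equals $1$ for $t\ge-\frac12$ and $0$ for $t\le-1$. Fix $x_0$, and write $u_l$ as its Taylor polynomial $T_l$ at $x_0$, of degree $q+2-l$, plus a remainder that is $O(|x-x_0|^{\beta+2-l})$. The polynomial contributes $t^lT_l(x)/l!$ to (\ref{U}). For the remainder, put all derivatives on the kernel $t^l|t|^{-d}\rho((y-x)/t)$. Its contribution to a derivative of order $j$ at $(t,x_0)$ is then $O(|t|^{\beta+2-j})$. It follows that $U$ has bounded continuous derivatives up to order $q+2$, that $\partial_t^lU(0,\cdot)=u_l$, and that
\begin{equation}\label{top}
|\partial^\alpha U(t,x)|\le C|t|^{\gamma-5/4},\qquad|\alpha|=q+3,\ t\ne0 .
\end{equation}
In particular $U\in\cL$. Also $U$ has zero Cauchy data, so $U=G(\Box U)$.

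Let $\Phi_0=V(w+U)-\Box U$. The first term is in $\cL$, and $D_\om^k\Box U=I_\om^{1-\gamma}D_\om^{q+1}\Box U$. So (\ref{top}) gives $\Phi_0=I^k_\om\Psi_0$ with $|\Psi_0|\le C|t|^{-1/4}$. By (\ref{jets}), all derivatives of $\Phi_0$ of order at most $q$ vanish at $t=0$. Thus, on each line, $\Phi=I^q(1_{\{t>0\}}\phi)$, where $\phi=I^\gamma\Psi_0$ and $\phi(0)=0$.

If $\gamma=1$, we conclude that $\Psi=1_{\{t>0\}}\Psi_0$. If $\gamma=\frac12$, then $|\phi(s)|\le C|s|^{1/4}$, by (\ref{top}) and the H\"older continuity of $D^q(V(w+U))$. The function $I^{1/2}(1_{\{t>0\}}\phi)$ is continuous and vanishes for $t\le0$. For $t>0$ it equals
\[
I^1\Psi_0(t)-\frac1{\sqrt\pi}\int_{-1}^0(t-s)^{-1/2}\phi(s)\,ds .
\]
Its derivative is $\Psi$. Hence, for $t>0$,
\[
\Psi(t)=\Psi_0(t)+\frac1{2\sqrt\pi}\int_{-1}^0(t-s)^{-3/2}\phi(s)\,ds=O(t^{-1/4}).\qedhere
\]
\end{proof}

\begin{prop}\label{prop}
Under Assumption A, set $g_1(p,\om)=\int Q(\om,d\nu)\Psi(p,\nu)$ and, for $m\ge1$,
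\begin{align}
g_{m+1}(p,\om)&=\int Q(\om,d\nu)\int_0^tA(p,\nu,r)\,g_m(p-r\bar\nu,\nu)\,dr,\label{gm}\\
H_m(p)&=\int d\om\int_0^tY_{k+2}(r)\,g_m(p-r\bom,\om)\,dr,\label{Hm}
\end{align}
with all these functions equal to zero for $t\le 0$. Then $\sum_{m\ge1}H_m$ converges uniformly on $[0,T]\times\IR^d$, and $u=w+U+\sum_{m\ge1}H_m$ is the solution of (\ref{eq}).
\end{prop}

\begin{proof}
We have $|\Psi|\le CY_{3/4}(t)$ and $|A|\le CY_2(r)$. By induction, $|g_m|\le C^mY_{2m-5/4}(t)$ and $|H_m|\le C^mY_{2m+k+3/4}(t)$. So the series converges uniformly, and its sum is bounded.

For each $\nu$, Lemma \ref{factor} gives $G\Phi=\int Q(\nu,d\om)\,I_\om^{k+2}\Psi(\cdot,\nu)$. Average over $\nu$ and use $d\nu\,Q(\nu,d\om)=d\om\,Q(\om,d\nu)$ to get $G\Phi=H_1$. In the same way,
\begin{align*}
G(VH_m)&=\int d\nu\;G\big(VI_\nu^{k+2}g_m(\cdot,\nu)\big)\\
&=\int d\nu\int Q(\nu,d\om)\,I_\om^{k+2}D_\nu^k\big(VI^{k+2}_\nu g_m(\cdot,\nu)\big)=H_{m+1},
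\end{align*}
where the last step uses Lemma \ref{leibniz}. Therefore $z=\sum_mH_m$ satisfies $z=G(\Phi+Vz)$. Adding $U=G(\Box U)$ gives $U+z=G(V(w+U+z))$.
\end{proof}

\section{Probabilistic representation}\label{prob}

Let $(N(t))$ be a Poisson process of rate one, with jump times $\tau_1<\tau_2<\cdots$, and put $\tau_0=0$. Let $(\Theta_i)_{i\ge0}$ be an independent Markov chain on the unit sphere, with $\Theta_0$ uniform and with transition kernel $Q$. Under $P_x$, set
\[
X_s=x+\int_0^s\Theta_{N(r)}\,dr,\qquad Z_i=(t-\tau_i,X_{\tau_i}).
\]
The law of this motion depends only on $x$ and $d$.

\begin{thm}\label{main}
Let $d\ge1$ and suppose that Assumption A holds. Write $N=N(t)$. Then
\begin{equation}\label{FK}
\begin{split}
u(t,x)={}&w(t,x)+U(t,x)\\
&+e^tE_x\bigg[1_{\{N\ge1\}}\,\frac{\tau_1^{k+1}}{\Gamma(k+2)}\,\Psi(Z_N,\Theta_N)\prod_{i=1}^{N-1}A(Z_i,\Theta_i,\tau_{i+1}-\tau_i)\bigg]
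\end{split}
\end{equation}
is bounded on $[0,T]\times\IR^d$ and is the solution of (\ref{eq}). The random variable in brackets has a uniformly bounded second moment. If $V$ and $w$, and for $d\ge4$ also $V^{(k)}$ and $w^{(k)}$, are continuous in $p$, then $u$ is continuous.
\end{thm}

\begin{proof}
By Lemmas \ref{leibniz} and \ref{initial}, the random variable is bounded by $1_{\{N\ge1\}}C^N(t-\tau_N)^{-1/4}$. Its second moment is thus at most
\[
e^{-t}\sum_{m\ge1}C^{2m}\int_0^t\frac{s^{m-1}}{(m-1)!}\,(t-s)^{-1/2}ds\le2\sqrt T\,C^2e^{C^2T}.
\]
For integrable $F$,
\begin{equation}\label{poisson}
e^tE\big[1_{\{N=m\}}F(\tau_1,\dots,\tau_m)\big]=\int_{0<s_1<\dots<s_m<t}F(s_1,\dots,s_m)\,ds .
\end{equation}
Put $p_0=(t,x)$ and $p_{i+1}=p_i-r_i\bom_i$. By (\ref{poisson}), the event $\{N=m\}$ contributes to (\ref{FK}) the amount
\[
\int d\om_0\prod_{i=1}^mQ(\om_{i-1},d\om_i)\int_{\substack{r_i>0\\ r_0+\dots+r_{m-1}<t}}Y_{k+2}(r_0)\,\Psi(p_m,\om_m)\prod_{i=1}^{m-1}A(p_i,\om_i,r_i)\,dr .
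\]
This is $H_m(t,x)$, as one sees by substituting (\ref{gm}) repeatedly into (\ref{Hm}). Proposition \ref{prop} now gives (\ref{FK}).

Under the continuity hypothesis, the formulas of Section \ref{series} show that $A$ and $\Psi$ are continuous in $p$ for $t>0$. By dominated convergence so is each $g_m$. Each $H_m$ is then continuous for $t\ge0$, and their series converges uniformly.
\end{proof}

We note three special cases.
\begin{enumerate}
\item For $d=3$, the kernel $Q$ is uniform, $A=rV$, $U=0$ and $\Psi=Vw$. So (\ref{FK}) is exactly (\ref{dmt}), under the same hypotheses.
\item For $d=1$, the kernel $Q$ reverses the direction, and $X$ is Kac's telegraph process \cite{Kac}.
\item If $\Box u+2a\,\partial_tu=Vu$, then $e^{at}u$ solves the undamped equation with potential $V+a^2$. So the theorem also covers the damped wave equation in all dimensions.
\end{enumerate}

The next result shows that for $d\ge4$ the regularity of $V$ is needed for any formula that produces a locally bounded function.

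\begin{thm}\label{sharp}
Let $d\ge4$, $T>1$ and $w\equiv1$. There is a real potential $V$, supported in $\{\frac14\le t\le\frac34\}$ and belonging to $B^k_{\infty,\theta}(\IR^{1+d})$ for every $\theta>1$, for which the solution of (\ref{eq}) is essentially unbounded in every neighborhood of $(1,0)$.

Consequently, for $s>0$ and $1\le\theta\le\infty$, the solution is locally bounded for all $V\in B^s_{\infty,\theta}$ if and only if $s>k$ or $(s,\theta)=(k,1)$. In all these cases (\ref{FK}) holds.
\end{thm}

\begin{proof}
We choose a solution that focuses at $(1,0)$, and then read off the potential. Let $\varphi\in C_0^\infty(\{1<|\xi|<2\})$ be radial and non-negative, with integral $1$. Define real solutions of the free wave equation by
\[
v_j(t,x)=\int\cos\big(2^j(t-1)|\xi|\big)\,e^{i2^jx\cdot\xi}\varphi(\xi)\,d\xi,\qquad v=\varepsilon\sum_{j\ge1}\frac{v_j}j .
\]
Since $\|v_j(t)\|_2\le C2^{-jd/2}$, the series converges in $C([0,T];L^2)$.

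By stationary phase, $\int e^{i(s|\xi|+y\cdot\xi)}\psi(\xi)\,d\xi=O(|s|^{-(d-1)/2})$ uniformly in $y$, for $\psi\in C_0^\infty(\IR^d\setminus\{0\})$. Note that $(d-1)/2=k+1$. Let $\zeta(t)$ be smooth, supported in $(0,1)$, and equal to $1$ near $[\frac14,\frac34]$. Then
\[
\|\partial^\alpha(\zeta v_j)\|_\infty\le C_\alpha2^{j(|\alpha|-k-1)}\qquad\text{for all }\alpha .
\]
As $(1/j)\in\ell^\theta$, this gives $\zeta v\in B^{k+1}_{\infty,\theta}$ for every $\theta>1$. Choose $\varepsilon>0$ so that $|\zeta v|\le\frac12$.

Let $\kappa(t)$ be smooth and non-decreasing, with $\kappa=0$ for $t\le\frac14$ and $\kappa=1$ for $t\ge\frac34$. Set
\[
u=1+\kappa v,\qquad V=\frac{\kappa''v+2\kappa'\,\partial_tv}{1+\kappa\zeta v}.
\]
For $k>0$, the space $B^k_{\infty,\theta}$ is an algebra and is stable under smooth functions \cite[Section 2.8]{BCD}. So $V$ has the stated regularity. Moreover $\Box u=Vu$, and $u=1$ for $t\le\frac14$. Thus $u$ is the solution of (\ref{eq}).

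Suppose that $u$ is essentially bounded near $(1,0)$. By continuity in $L^2$, $v(1,\cdot)$ is then essentially bounded near $0$. Take $\chi\in C_0^\infty(\IR^d)$ with $\chi\ge0$, $\FC\chi\ge0$ and $\int\chi=1$. By Fatou's lemma, as $\delta\downarrow0$,
\[
\int v(1,\delta y)\chi(y)\,dy=\varepsilon\sum_{j\ge1}\frac1j\int\FC\chi(\delta2^j\xi)\,\varphi(\xi)\,d\xi\longrightarrow\infty,
\]
a contradiction. The last assertions follow from Example \ref{ex}(b), Theorem \ref{main} and the inclusions between Besov spaces.
\end{proof}

\section{Potentials that are rough in time}\label{rough}

A derivative along a light ray involves time as well as space. We now dispense with regularity in time, by letting the particle carry a frequency label. Write $h=\sum_{j\ge0}\Pi_jh$ for the Littlewood-Paley decomposition in $x$. Thus $\Pi_jh$ has spectrum in $\{|\xi|\le2^{j+1}\}$, and $\|h\|_{B^s_{\infty,1}}=\sum_j2^{js}\|\Pi_jh\|_\infty$.

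\medskip\noindent{\bf Assumption B.} We have $d\ge4$, the potential $V$ is Borel, and $\int_0^T\|V(t)\|_{B^k_{\infty,1}(\IR^d)}dt<\infty$. Moreover $w(t)=\partial_tS(t)*f_0+S(t)*f_1$, with $f_0\in B^{k+1}_{\infty,1}(\IR^d)$ and $f_1\in B^k_{\infty,1}(\IR^d)$.

\subsection{The labelled motion}\label{motion}

Let $(\chi_a)$ be a countable, locally finite partition of unity on $\IR^d$ by non-zero, non-negative $C_0^\infty$ functions, with supports $\Gamma_a$. Define $S_a(r)$ and $w_a$ by multiplying the spatial Fourier transforms of $S(r)$ and $w$ by $\chi_a$. Each $S_a(r)$ is a Schwartz function. Fix a probability $\pi$ that charges every label $a$.

Given times $0=\tau_0<\tau_1<\dots<\tau_N\le t$, put $r_i=\tau_i-\tau_{i-1}$, and draw independent labels $a_0,\dots,a_N$ with law $\pi$. Given these, draw independent $y_1,\dots,y_N$, where $y_i$ has density proportional to $|S_{a_{i-1}}(r_i,\cdot)|$. Set $X_{\tau_i}=x-y_1-\dots-y_i$ and $Z_i=(t-\tau_i,X_{\tau_i})$. We say that the label changes from $a_{i-1}$ to $a_i$ at time $\tau_i$. The weight of the path is
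\[
W=\frac{w_{a_N}(Z_N)}{\pi(a_N)}\prod_{i=1}^N\frac{\|S_{a_{i-1}}(r_i)\|_1}{\pi(a_{i-1})}\cdot\frac{S_{a_{i-1}}(r_i,y_i)}{|S_{a_{i-1}}(r_i,y_i)|}.
\]
Neither the motion nor $W$ depends on $V$.

\subsection{The representation}

Here we use the following partition. One label has $\Gamma_a\subset\{|\xi|\le2\}$ and $\lambda_a=1$. The others are pairs $a=(\lambda_a,\nu_a)$, where $\lambda_a\in\{2,4,8,\dots\}$, the direction $\nu_a$ runs over a maximal $\lambda_a^{-1/2}$-separated subset of the sphere, and
\[
\Gamma_a\subset\big\{\lambda_a/2\le|\xi|\le2\lambda_a,\ \big|\xi/|\xi|-\nu_a\big|\le2\lambda_a^{-1/2}\big\}.
\]
By \cite{SSS} (see also \cite[Chapter IX, \S4]{Stein}), the $\chi_a$ can be chosen so that
\begin{equation}\label{sss}
\lambda_a\|S_a(r)\|_1+\|\partial_rS_a(r)\|_1\le C,\qquad0\le r\le T .
\end{equation}
Let $\delta_{ab}$ be the distance between $\Gamma_a$ and $\Gamma_b$, and put
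\[
V_{ab}=\sum_{j:\,2^{j+1}\ge\delta_{ab}}\Pi_jV .
\]
This is $V$ without the frequencies that are too low to connect $\Gamma_b$ to $\Gamma_a$.

\begin{thm}\label{thmrough}
Suppose that Assumption B holds. Let the $\tau_i$ be the jump times of a rate one Poisson process, and write $N=N(t)$. Then the solution of (\ref{eq}) is bounded and continuous, and it is given by the absolutely convergent expectation
\begin{equation}\label{FK2}
u(t,x)=e^tE_x\Big[W\prod_{i=1}^NV_{a_{i-1}a_i}(Z_i)\Big].
\end{equation}
\end{thm}

\begin{proof}
There are $O(\lambda^{k+1})$ labels with $\lambda_a=\lambda$. So (\ref{sss}) and Assumption B give $\sum_a\|w_a\|_\infty<\infty$.

We claim that, for all $b$ and all $R\ge1$,
\begin{equation}\label{count}
\sum_{a:\,\delta_{ab}\le R}\lambda_a^{-1}\le CR^k .
\end{equation}
Since $k>0$, the labels with $\lambda_a\le8R$ contribute $O(R^k)$. If $\lambda_a>8R$ and $\delta_{ab}\le R$, then $\lambda_a$ is comparable to $\lambda_b$, and $|\nu_a-\nu_b|\le C(\lambda_a^{-1/2}+R/\lambda_a)$. So only boundedly many values $\lambda$ of $\lambda_a$ occur, and each contributes at most
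\[
C\lambda^{-1}(1+R\lambda^{-1/2})^{d-1}\le C\big(1+R^{d-1}\lambda^{-(d+1)/2}\big)\le CR^k .
\]
This proves (\ref{count}). Taking $R=2^{j+1}$ and summing over $j$, we obtain
\begin{equation}\label{schur}
\sup_b\sum_a\|S_a(r)\|_1\,\|V_{ab}(s)\|_\infty\le C\|V(s)\|_{B^k_{\infty,1}} .
\end{equation}

Now take absolute values inside (\ref{FK2}), use (\ref{poisson}), and sum over $a_0,a_1,\dots,a_m$ in this order. By (\ref{schur}), the event $\{N=m\}$ contributes at most
\[
\frac1{m!}\Big(C\int_0^T\|V(s)\|_{B^k_{\infty,1}}ds\Big)^m\sum_a\|w_a\|_\infty .
\]
Hence (\ref{FK2}) converges absolutely, and all the sums below converge uniformly.

Without absolute values, the same event contributes $h_m=\sum_ah_{m,a}$, where $h_{0,a}=w_a$ and
\[
h_{m+1,a}(t)=\sum_b\int_0^tS_a(t-s)*(V_{ab}\,h_{m,b})(s)\,ds .
\]
These functions are continuous, and $h_{m,b}(s)$ has spectrum in $\Gamma_b$. If $2^{j+1}<\delta_{ab}$, the spectrum of $(\Pi_jV)h_{m,b}$ does not meet $\Gamma_a$. So we may replace $V_{ab}$ by $V$ in the last display. Summing over $a$ gives $h_{m+1}=G(Vh_m)$. Since $h_0=w$, the sum $\sum_mh_m$ is the solution.
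\end{proof}

\section{Moments of order $n$ for random potentials}\label{moments}

Let $d\ge1$, and let $\dot F$ be a centered Gaussian noise with covariance $\delta_0(t-s)f(x-y)$, where $f=\FC\mu$ for a symmetric, non-negative, tempered measure $\mu$. Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

\medskip\noindent{\bf Assumption C.} The initial data are constant, so that $w(t)=c_0+c_1t$, and
\[
K:=\sup_{\eta\in\IR^d}\int\langle\xi+\eta\rangle^{-2}\mu(d\xi)<\infty .
\]

In the usual setting $f\ge0$, the supremum is attained at $\eta=0$. Indeed, this is so for each Gaussian $e^{-s|\xi+\eta|^2}$ by Parseval's identity, and $\langle\cdot\rangle^{-2}$ is a mixture of Gaussians. Then $K<\infty$ is Dalang's condition, which is necessary for a random field solution \cite{D99}.

The solution of $\Box u=u\dot F$ is the chaos series $u(t,x)=\sum_{m\ge0}J_m(t,x)$; see \cite{CD,BS}. Here $J_0=w$, and $J_m$ is a multiple Wiener-It\^o integral over times $t-\tau_1>\dots>t-\tau_m>0$. Its kernel, applied in the space variables $z_1,\dots,z_m$ to $\prod_je^{i\xi_j\cdot z_j}$, gives
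\begin{equation}\label{kernel}
w(t-\tau_m)\,e^{i\eta_0\cdot x}\prod_{j=1}^m\FC S(\tau_j-\tau_{j-1})(\eta_{j-1}),\qquad\eta_j=\xi_{j+1}+\dots+\xi_m .
\end{equation}
Since $|\FC S(r)(\xi)|\le C\langle\xi\rangle^{-1}$, we have $E[J_m^2]\le C(CKt)^m/m!$. By hypercontractivity, the series converges absolutely in $L^p$ for every $p<\infty$.

We use the construction of Section \ref{motion} with a partition $\chi_a=\chi(\cdot-a)$, $a\in\mathbb Z^d$. All derivatives of $\FC S(r)$ are $O(\langle\xi\rangle^{-1})$, so $\|S_a(r)\|_1\le C\langle a\rangle^{-1}$.

As in \cite[Section 5]{DMT}, attach an independent rate one Poisson process to each pair in $\{1,\dots,n\}$. Let $\sigma_1<\dots<\sigma_M$ be all their jump times in $[0,t]$, and let $\ell_i<\ell_i'$ be the pair that jumps at $\sigma_i$. Given these, run $n$ independent labelled motions. The motion $X^\ell$ starts at $x_\ell$, uses those times $\sigma_i$ whose pair contains $\ell$, and has weight $W^\ell$. If at time $\sigma_i$ the label of $\ell_i$ changes from $a$ to $b$, and that of $\ell_i'$ from $a'$ to $b'$, set
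\[
\Lambda_i=(\Gamma_a-\Gamma_b)\cap(\Gamma_{b'}-\Gamma_{a'}),\qquad f_{\Lambda_i}(z)=\int_{\Lambda_i}e^{i\xi\cdot z}\mu(d\xi).
\]

\begin{thm}
Under Assumption C, for all $d\ge1$ and $n\ge2$,
\begin{equation}\label{FK3}
E\big[u(t,x_1)\cdots u(t,x_n)\big]=e^{tn(n-1)/2}\,E\bigg[\prod_{\ell=1}^nW^\ell\prod_{i=1}^Mf_{\Lambda_i}\big(X^{\ell_i}_{\sigma_i}-X^{\ell_i'}_{\sigma_i}\big)\bigg],
\end{equation}
and the expectation on the right converges absolutely.
\end{thm}

\begin{proof}
By (\ref{poisson}), the right side is a sum over $M$ and over sequences of $M$ pairs, of integrals over $0<\sigma_1<\dots<\sigma_M<t$. If $\xi\in\Lambda_i$, then $a$ and $a'$ are within a bounded distance of $b+\xi$ and $b'-\xi$. So, for fixed $b$ and $b'$, the Cauchy-Schwarz inequality gives
\[
\sum_{a,a'}\frac{\mu(\Lambda_i)}{\langle a\rangle\langle a'\rangle}\le C\int\frac{\mu(d\xi)}{\langle b+\xi\rangle\langle b'-\xi\rangle}\le CK .
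\]
Use $|f_{\Lambda_i}|\le\mu(\Lambda_i)$. Sum first over the two labels held just before $\sigma_1$, then over the two held just before $\sigma_2$, and so on. For the final labels, $\sum_b|w_b|=\sum_b\chi_b(0)|w|=|w|$. With absolute values inside, the right side of (\ref{FK3}) is therefore at most $\|w\|_\infty^n\exp(CKt\,n(n-1)/2)$.

The left side is the absolutely convergent sum of the terms $E[\prod_\ell J_{m_\ell}(t,x_\ell)]$. By the diagram formula \cite[Chapter 7]{Janson}, such a term is the sum of the contractions of the kernels, over all complete pairings of their variables in which no pair lies within a single kernel. These contractions converge absolutely. Paired variables have the same time, because the noise is white in time. Order these times. A pairing together with a compatible order is the same as a sequence of pairs $(\ell_i,\ell_i')_{i\le M}$ in which each $\ell$ occurs $m_\ell$ times. Its contribution is the integral, against $d\sigma_1\cdots d\sigma_M\,\mu(d\xi_1)\cdots\mu(d\xi_M)$, of the product of the $n$ expressions (\ref{kernel}). At time $\sigma_i$, particle $\ell_i$ receives the frequency $\xi_i$ and particle $\ell'_i$ receives $-\xi_i$.

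In each expression (\ref{kernel}), insert $1=\sum_{a_j}\chi_{a_j}(\eta_j)$ for $0\le j\le m$, where $\eta_m=0$. The frequency received at the $j$-th step is $\eta_{j-1}-\eta_j$. So, for fixed labels, the integrand vanishes unless $\xi_i\in\Lambda_i$ for all $i$, and we may restrict the $i$-th copy of $\mu$ to the compact set $\Lambda_i$. With the labels fixed, (\ref{kernel}) has become
\[
w_{a_m}(t-\tau_m)\int\prod_{j=1}^mS_{a_{j-1}}(\tau_j-\tau_{j-1},y_j)\,e^{i\xi_j\cdot(x-y_1-\dots-y_j)}\,dy_1\cdots dy_m .
\]
By Fubini's theorem we may integrate the frequencies first. This produces the factors $f_{\Lambda_i}(X^{\ell_i}_{\sigma_i}-X^{\ell'_i}_{\sigma_i})$. The remaining sum over labels and integral over the displacements is the expectation against $\prod_\ell W^\ell$. Thus the two sides of (\ref{FK3}) agree term by term.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} Bahouri, H., Chemin, J.-Y. \& Danchin, R. Fourier analysis and nonlinear partial differential equations. Springer, 2011.

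\bibitem{BM} Bakhtin, Y. \& Mueller, C. Solutions of semilinear wave equation via stochastic cascades. Commun. Stoch. Anal. 4 (2010), 425-431.

\bibitem{Balan} Balan, R.M. Stratonovich solution for the wave equation. arXiv:2105.08802.

\bibitem{BS} Balan, R.M. \& Song, J. Hyperbolic Anderson model with space-time homogeneous Gaussian noise. ALEA 14 (2017), 799-849.

\bibitem{CV} Cardoso, F. \& Vodev, G. Optimal dispersive estimates for the wave equation with $C^{(n-3)/2}$ potentials in dimensions $4\le n\le7$. arXiv:1011.3919.

\bibitem{CP} Chan, J.J.Y. \& Privault, N. Probabilistic representation and classical solutions of wave equations with complex polynomial nonlinearities. arXiv:2606.18919.

\bibitem{CD} Conus, D. \& Dalang, R.C. The non-linear stochastic wave equation in high dimensions. Electron. J. Probab. 13 (2008), 629-670.

\bibitem{D99} Dalang, R.C. Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s. Electron. J. Probab. 4 (1999), no. 6.

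\bibitem{DMT} Dalang, R.C., Mueller, C. \& Tribe, R. A Feynman-Kac-type formula for the deterministic and stochastic wave equations and other p.d.e.'s. Trans. Amer. Math. Soc. 360 (2008), 4681-4703.

\bibitem{DO} De Gregorio, A. \& Orsingher, E. Flying randomly in $\IR^d$ with Dirichlet displacements. arXiv:1107.5913.

\bibitem{EG} Erdo\u gan, M.B. \& Green, W.R. Dispersive estimates for the Schr\"odinger equation for $C^{(n-3)/2}$ potentials in odd dimensions. Int. Math. Res. Not. (2010), 2532-2565.

\bibitem{GV} Goldberg, M. \& Visan, M. A counterexample to dispersive estimates for Schr\"odinger operators in higher dimensions. Comm. Math. Phys. 266 (2006), 211-238.

\bibitem{HR} Hassell, A. \& Rozendaal, J. $L^p$ and $\mathcal H^p_{FIO}$ regularity for wave equations with rough coefficients. arXiv:2010.13761.

\bibitem{HT} Henry-Labord\`ere, P. \& Touzi, N. Branching diffusion representation for nonlinear Cauchy problems and Monte Carlo approximation. Ann. Appl. Probab. 31 (2021).

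\bibitem{Janson} Janson, S. Gaussian Hilbert spaces. Cambridge University Press, 1997.

\bibitem{Kac} Kac, M. A stochastic model related to the telegrapher's equation. Rocky Mountain J. Math. 4 (1974), 497-509.

\bibitem{Lieb} Lieb, E.H. Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities. Ann. of Math. 118 (1983), 349-374.

\bibitem{MC} Maslov, V.P. \& Chebotarev, A.M. Jump-type processes and their applications in quantum mechanics. J. Soviet Math. 13 (1980).

\bibitem{SSS} Seeger, A., Sogge, C.D. \& Stein, E.M. Regularity properties of Fourier integral operators. Ann. of Math. 134 (1991), 231-251.

\bibitem{Stein} Stein, E.M. Harmonic analysis. Princeton University Press, 1993.

\end{thebibliography}
\end{document}
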